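\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cj}{\mathfrak c}
\newcommand{\Nb}{\mathcal N}
\newcommand{\Fn}{\mathfrak F}
\newcommand{\Fock}{\Gamma_{\rm s}(\Z)}
\newcommand{\Fin}{\Gamma_{\rm s}^{\rm fin}(\Z)}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\W}{\mathrm W}
\newcommand{\I}{\mathrm I}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pp}{P(\phi)_2}
\newcommand{\norm}[1]{\left\|#1\right\|}
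\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\Large\textbf{Exponentially Accurate Coherent State Dynamics\\ in Self-Interacting Quantum Field Theories\\ up to the Ehrenfest Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove an explicit remainder estimate, valid at every order and for every value of the semi-classical parameter $\eps$, for the expansion of coherent states evolving under a self-interacting bosonic field Hamiltonian. The potential is an arbitrary real vector of the Fock space, so the super-exponential decay assumed in earlier work is not needed. Optimal truncation gives an error $e^{-c/\eps}$. If $\lambda$ bounds the rate of instability of the classical orbit, the expansion holds until the time $|\log\eps|/(6\lambda)$. Both the form of the error and this threshold are sharp. A restarted expansion remains exponentially accurate until the Ehrenfest time $|\log\eps|/(2\lambda)$. For the $\pp$ model, we show that the classical flow is global on the whole one-particle space for every non-negative cutoff in $L^1\cap L^2$.
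\end{abstract}

\tableofcontents

\section*{Introduction}

The classical limit of a quantum system is the regime $\eps\to0$ of an evolution equation
\[
i\eps\,\partial_t\psi_t=H_\eps\psi_t .
\]
If $\psi_0$ is a coherent state, one expects $\psi_t$ to travel along a classical orbit and to be squeezed by the flow linearized around it. K.~Hepp \cite{He} turned this picture into a rigorous method.

In finite dimension the picture is known in great detail. Let $\lambda$ be the rate of instability of the orbit. M.~Combescure and D.~Robert \cite{CR} obtained expansions of all orders, valid until the time $|\log\eps|/(6\lambda)$. G.~Hagedorn and A.~Joye \cite{HJ1,HJ2} made the error exponentially small by optimal truncation. Localization persists until the Ehrenfest time $|\log\eps|/(2\lambda)$; see \cite{BR}, and \cite{SVT,Ta} for descriptions of the state beyond the first threshold. For non-relativistic bosons, high-order expansions are due to J.~Ginibre and G.~Velo \cite{GV80}, who proved Borel summability for bounded potentials; see also \cite{BPPS}.

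For self-interacting fields, the leading order was studied in \cite{He,Do,AZ}. Recently Z.~Ammari, J.~Malartre and M.~Zerzeri \cite{AMZ} constructed the expansion to all orders in two settings. The first is the $\pp$ model with a spatial cutoff $g\in L^1\cap H^1$. The second is a class of potentials $V=\bigoplus V^{(j)}$ which satisfy the usual conditions for self-adjointness and, in addition,
\begin{equation}\label{A3}
\sum_j e^{2\alpha b^j}\|V^{(j)}\|^2<\infty\quad\text{for some }\alpha>0,\ b>1. \tag{$*$}
\end{equation}
In the second setting the result is local in time. Condition \eqref{A3} is also assumed in \cite{AZ} and in the subsequent work \cite{Ma}, and it excludes the exponential and sine-Gordon interactions. The remainder bounds of \cite{AMZ} are stated for a fixed order and a fixed time interval.

\medskip
The present paper keeps the expansion of \cite{AMZ} and improves these results in four directions.
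\begin{enumerate}
\item Condition \eqref{A3} is removed, as is every stability condition on $V$. The remainder obeys one explicit inequality for all orders, all $\eps$ and all times in the classical lifespan (Theorem \ref{thm:gen}). It is exponentially small after optimal truncation.
\item For $\pp$, the result holds for all times and all initial data when $0\le g\in L^1\cap L^2$ (Theorem \ref{thm:pp}). This rests on a global well-posedness theorem, below the energy space, for the Klein--Gordon equation with a non-linearity of arbitrary degree.
\item The expansion is valid until $|\log\eps|/(6\lambda)$, and a restarted version of it until $|\log\eps|/(2\lambda)$ (Theorem \ref{thm:long}).
\item The growth of the coefficients, the exponential rate and the threshold $1/(6\lambda)$ are optimal, already for $\pp$ (Theorem \ref{thm:opt}).
\end{enumerate}
It is also observed in \cite{AMZ} that the proof in \cite{AZ} of global existence for the abstract classical equation is incorrect. We prove this global existence for all data of finite energy (Proposition \ref{prop:energy}). For abstract potentials and data of infinite energy we do not settle it, and Theorem \ref{thm:gen} then holds on the classical lifespan.

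\medskip\noindent
\textbf{Overview of the paper.} Section \ref{s1} fixes the framework and states the results. Section \ref{s2} treats the classical $\pp$ equation. Section \ref{s3} proves the remainder estimate, and Section \ref{s4} deals with long times and lower bounds. Appendix \ref{app} contains the number estimate which makes \eqref{A3} unnecessary.

\section{Background and main results}\label{s1}

\subsection{Formalism of quantum field theory}

Let $\Z$ be a separable complex Hilbert space, with norm $|\cdot|$ and inner product antilinear on the left. Let $\cj$ be a conjugation on $\Z$ and $\Z_0$ its space of fixed vectors. On the symmetric Fock space $\Fock$ we denote by $\Omega$ the vacuum and by $\Nb$ the number operator. We write $\Fn_n$ for the range of $\one(\Nb\le n)$, and $\Fin=\bigcup_n\Fn_n$. Our creation and annihilation operators do not depend on $\eps$: $[a(u),a^*(w)]=\scal uw$. We set
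\[
\Phi(w)=a^*(w)+a(w),\qquad X(w)=a^*(w)-a(w),\qquad \W(w)=e^{X(w)} .
\]
The coherent state centered at $\varphi\in\Z$ is $\W(\varphi/\sqrt\eps)\Omega$. The operator $\W(\varphi/\sqrt\eps)$ is written $\W_\eps(-i\sqrt2\varphi/\eps)$ in \cite{AMZ}. Weyl operators preserve each $D(\Nb^k)$, and $\W(w)^*a(u)\W(w)=a(u)+\scal uw$. For a $C^1$ curve $w_t$ we have, strongly on $D(\Nb^{1/2})$,
\begin{equation}\label{dW}
\partial_t\W(w_t)=\W(w_t)\big(X(\dot w_t)+i\Im\scal{w_t}{\dot w_t}\big),
\end{equation}
see \cite[Lemma 3.1]{GV79}. The wave representation \cite{Si} identifies $\Fock$ with the space $L^2$ of a probability measure. In it, $\Omega=1$, the operator $\Gamma(\cj)$ is complex conjugation, and for $h\in\Z_0$ the field $\Phi(h)$ is a centered Gaussian variable of variance $|h|^2$ with $e^{\Phi(h)-|h|^2/2}=\bigoplus_jh^{\otimes j}/\sqrt{j!}$. Vectors fixed by $\Gamma(\cj)$ are called real.

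\subsection{Wick quantization}

For a real $f\in\otimes_{\rm s}^\ell\Z$, let $\I(f)$ be the operator of multiplication by $f$ in the wave representation. Thus $\I(h^{\otimes\ell})={:}\Phi(h)^\ell{:}/\sqrt{\ell!}$. The operator $\sqrt{\ell!}\,\I(f)$ is a sum of $2^\ell$ Wick monomials, each of norm at most $(n+\ell)^{\ell/2}\|f\|$ on the $n$-particle sector. Hence
\begin{equation}\label{numb}
\norm{\I(f)\chi}\le\frac{2^\ell\|f\|}{\sqrt{\ell!}}\,\big\|(\Nb+\ell)^{\ell/2}\chi\big\| .
\end{equation}
To a real vector $V=\bigoplus V^{(j)}\in\Fock$ we attach the function and the symbol
\[
F(q)=\sum_{j\ge0}\frac{\scal{q^{\otimes j}}{V^{(j)}}}{\sqrt{j!}}\quad(q\in\Z_0),\qquad F_V(z)=F(z+\cj z)\quad(z\in\Z).
\]
The Wick quantization of $F_V$ is the operator $V_\eps$ of multiplication by $\Gamma(\sqrt\eps)V$, see \cite{AZ}. Taylor's formula reads $F(q+h)=\sum_\ell\scal{h^{\otimes\ell}}{V_\ell(q)}/\sqrt{\ell!}$, where
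\[
V_\ell(q)=\sum_{j\ge0}\binom{\ell+j}{j}^{1/2}\frac1{\sqrt{j!}}\,\big(\langle q^{\otimes j}|\otimes1\big)V^{(\ell+j)}\in\otimes^\ell_{\rm s}\Z .
\]
Bounding the binomial coefficient by $2^{\ell+j}$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{Vl}
\norm{V_\ell(q)}\le2^{\ell/2}e^{|q|^2}\|V\| .
\end{equation}
In particular $V_1=\nabla F$ is Lipschitz on balls, and the Hessian $F''(q)$ has Hilbert--Schmidt norm $\sqrt2\|V_2(q)\|$. Our standing assumption is the following.
\begin{itemize}
\item[(H)] $A$ is a self-adjoint operator on $\Z$ commuting with $\cj$, the vector $V\in\Fock$ is real, and $0<\eps\le1$. The Hamiltonian $H_\eps$ is any self-adjoint operator which coincides with $\eps\,\dG(A)+V_\eps$ on $\Fin\cap D(\dG(A))\cap D(V_\eps)$.
\end{itemize}
Such an operator always exists when $\eps<1$. Indeed, $\Fin\subset D(V_\eps)$ by hypercontractivity, and the sum commutes with the conjugation $\Gamma(\cj)$. The essentially self-adjoint Hamiltonians of \cite{AZ,AMZ} satisfy (H).

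\subsection{The terms of the expansion}

Let $\varphi_0\in\Z$, and let $\varphi_t$ be the maximal mild solution of
\begin{equation}\label{cl}
i\dot\varphi_t=A\varphi_t+\nabla F(q_t),\qquad q_t=\varphi_t+\cj\varphi_t .
\end{equation}
It exists by the Cauchy--Lipschitz theorem, and it can be continued as long as $|\varphi_t|$ stays bounded. We consider $t\ge0$; negative times are treated in the same way. Let $S(t,s)$ be the $\R$-linear flow of the linearized equation $i\dot z=Az+F''(q_t)(z+\cj z)$, and put
\[
\delta(t)=\int_0^t\big(\Re\scal{\varphi_s}{\nabla F(q_s)}-F(q_s)\big)\dd s,\qquad \rho(t)=\|V\|e^{4|\varphi_t|^2}.
\]
We use the following known fact, whose proof needs only the continuity of $t\mapsto V_2(q_t)$; see \cite[Appendix C]{AB}, \cite[Section 4.2]{AZ} and \cite[Section 2.3]{AMZ}. The operators $Q(t)=e^{it\dG(A)}\I(V_2(q_t))e^{-it\dG(A)}$ generate a unitary propagator $\widetilde U_2(t,s)$. It preserves each $D(\Nb^k)$, is strongly continuous there, and satisfies $i\partial_t\widetilde U_2=Q(t)\widetilde U_2$ strongly on $\bigcap_kD(\Nb^k)$. The Bogoliubov dynamics is
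\[
U_2(t,s)=e^{-it\dG(A)}\widetilde U_2(t,s)e^{is\dG(A)} .
\]
On $\Fin$ we define $G_\ell(t)=U_2(t,0)^*\I(V_\ell(q_t))U_2(t,0)$ and
\begin{equation}\label{Bk}
B_0=1,\qquad B_k(t)=-i\sum_{j<k}\int_0^tG_{k+2-j}(s)B_j(s)\dd s .
\end{equation}
These are the operators $\mathrm{Wick}_1(b_k(t))$ of \cite{AMZ}; they extend to $D(\Nb^{3k/2})$. The remainder after $m$ terms is
\[
R_m(t)\psi=e^{-itH_\eps/\eps}\,\W\Big(\frac{\varphi_0}{\sqrt\eps}\Big)\psi-e^{i\delta(t)/\eps}\,\W\Big(\frac{\varphi_t}{\sqrt\eps}\Big)U_2(t,0)\sum_{k<m}\eps^{k/2}B_k(t)\psi .
\]
It will be controlled by quantities which do not depend on $\eps$:
\[
\nu(t)=\big\|(\Nb+1)^{1/2}U_2(t,0)\Omega\big\|,\quad \nu_*(t)=\max_{[0,t]}\nu,\quad \Xi(t)=\int_0^t\rho\,\nu^2,\quad \kappa(t)=\nu_*(t)\big(1+\Xi(t)\big).
\]
We write $B_k(t,s)$, $\nu(t,s)$ and $\kappa(t,s)$ for the same objects when the initial time is $s$.

\subsection{Main results}

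We begin with the spatially cutoff $\pp$ model, written in the position variable. Let $\Z=L^2(\R)$ with complex conjugation, let $A=\omega=(m_0^2-\partial_x^2)^{1/2}$ with $m_0>0$, and let
\begin{equation}\label{ppF}
F(q)=\int_\R g(x)\,P\big((\omega^{-1/2}q)(x)\big)\dd x .
\end{equation}
Here $P$ is a real polynomial of degree $2d\ge2$ with positive leading coefficient. Up to a Fourier transform and a dilation of the argument of $P$, this is the model of \cite{AMZ}.

\begin{theorem}\label{thm:pp}
Let $0\le g\in L^1(\R)\cap L^2(\R)$. For every $\varphi_0\in L^2(\R)$, the solution of \eqref{cl} is global. For all $T,R>0$ there are $K,c>0$ such that, if $|\varphi_0|\le R$ and $|t|\le T$, then
\[
\norm{R_m(t)\psi}\le\Big(\frac{K\sqrt\eps}{m}\Big)^m\big\|(\Nb+m)^{3m/2}\psi\big\|
\]
for all $\eps\in(0,1]$, $m\ge1$ and $\psi\in D(\Nb^{3m/2})$. If $m=\lfloor c/\eps\rfloor\ge1$ and $\psi\in\Fn_m$, then $\norm{R_m(t)\psi}\le e^{-m}\|\psi\|$.
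\end{theorem}

\begin{remark}
Taking $m=N+1$ gives \cite[Theorem 1.4]{AMZ} without the assumption $g\in H^1$. Global existence in $L^2$ is stated there, for $g\in H^1$, as Corollary 2.10. The density argument given for it requires a bound on the $L^2$ norms of the approximating solutions which is uniform along the sequence, and conservation of energy does not provide one. Proposition \ref{prop:apriori} supplies this bound.
\end{remark}

We turn to general potentials.

\begin{theorem}\label{thm:gen}
Assume {\rm(H)}. There is a universal constant $C$ such that, for every $\varphi_0\in\Z$, every $t\ge0$ in the lifespan of $\varphi_t$, every $m\ge1$ and every $\psi\in D(\Nb^{3m/2})$,
\begin{equation}\label{main}
\norm{R_m(t)\psi}\le\Big(\frac{C\kappa(t)\sqrt\eps}{m}\Big)^m\big\|(\Nb+m)^{3m/2}\psi\big\| .
\end{equation}
In particular, with $c_0=(8e^2C^2)^{-1}$,
\begin{equation}\label{expo}
\norm{R_m(t)\psi}\le e^{-m}\|\psi\|\qquad\text{if }\psi\in\Fn_m\text{ and }\eps\,\kappa(t)^2m\le c_0 .
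\end{equation}
\end{theorem}

\begin{prop}\label{prop:energy}
Assume that $A\ge m_0>0$ and that $F_V(z)+\frac{m_0}2|z|^2$ is bounded below. Then for every $\varphi_0\in D(A^{1/2})$ the solution of \eqref{cl} is global and bounded in $\Z$. The condition on $F_V$ holds if $e^{-sV}\in L^1$ for all $s>0$, hence under the assumptions {\rm(A1)} and {\rm(A2)} of \cite{AMZ}.
\end{prop}

\begin{example}
In \eqref{ppF}, replace $P(s)$ by $e^{\alpha s}$ (the H\o egh-Krohn model \cite{HK}) or by $\cos\alpha s$ (the sine-Gordon model), with no momentum cutoff. The kernel of $\omega^{-1}$ is $\mathcal G(x)=\pi^{-1}K_0(m_0|x|)$, and
\[
\|V\|^2\le\iint g(x)g(x')e^{\alpha^2\mathcal G(x-x')}\dd x\dd x'<\infty\qquad\text{if }\alpha^2<\pi .
\]
Condition \eqref{A3} fails as soon as $\alpha\ne0$ and $g\neq0$, but Theorem \ref{thm:gen} and Proposition \ref{prop:energy} apply. For sine-Gordon, $\nabla F$ is bounded, so all solutions are global. Any real $\alpha$ is allowed once $\eps\le\eps_0<\pi/\alpha^2$: replace $(V,\eps,\varphi)$ by $(\eps_0^{-1}\Gamma(\sqrt{\eps_0})V,\ \eps/\eps_0,\ \varphi/\sqrt{\eps_0})$.
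\end{example}

For long times we assume that the orbit is global and that, for some $\lambda>0$,
\begin{equation}\label{lyap}
\sup_{t\ge0}|\varphi_t|<\infty,\qquad \sup_{0\le s\le t}e^{-\lambda(t-s)}\|S(t,s)\|<\infty .
\end{equation}
By Gr\"onwall's lemma, the first condition implies the second for some $\lambda$.

\begin{theorem}\label{thm:long}
Assume {\rm(H)} and \eqref{lyap}.
\begin{enumerate}
\item We have $\kappa(t)\le C'e^{3\lambda t}$. If $0<\tau<1/(6\lambda)$ and $\psi\in\Fin$, then for $m=\lfloor c\,\eps^{-(1-6\lambda\tau)}\rfloor$ with a suitable $c>0$, and for $\eps$ small,
\[
\sup_{0\le t\le\tau|\log\eps|}\norm{R_m(t)\psi}\le e^{-m}\|\psi\| .
\]
\item For every $\lambda'>\lambda$ there are $T,c>0$ and an integer $L$ with the following property. Let $m\ge1$, $\psi_0\in\Fn_m$ and $t>0$ satisfy $\eps me^{2\lambda't}\le c$. Put $J=\lceil t/T\rceil$, $t_j=\min(jT,t)$, $m_j=L^jm$, and
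\[
\psi_{j+1}=\one(\Nb\le m_{j+1})\,U_2(t_{j+1},t_j)\sum_{k<m_j}\eps^{k/2}B_k(t_{j+1},t_j)\psi_j .
\]
Then $\psi_J$ has at most $Lme^{2\lambda't}$ particles, and
\[
\Big\|e^{-itH_\eps/\eps}\,\W\Big(\frac{\varphi_0}{\sqrt\eps}\Big)\psi_0-e^{i\delta(t)/\eps}\,\W\Big(\frac{\varphi_t}{\sqrt\eps}\Big)\psi_J\Big\|\le6e^{-m}\|\psi_0\| .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\tau<1/(2\lambda)$. Choose $\lambda'>\lambda$ and $\sigma>0$ with $2\sigma+2\lambda'\tau\le1$, and take $m=\lceil\eps^{-\sigma}\rceil$. The second statement then describes the state for all $t\le\tau|\log\eps|$ with an error $6\exp(-\eps^{-\sigma})$. Up to this error, the fluctuations around $\varphi_t$ satisfy $\eps\Nb=O(\eps^\sigma)$.

Under (H), this localization can fail for every $\tau>1/(2\lambda)$. Take $\Z=\mathbb C$, $A=1$, $F(q)=-q^2/2$ and $\varphi_0=0$, so that $\lambda=1$. The evolved vacuum is a squeezed state with $\nu(t)\asymp e^t$, and it has $2k$ particles with probability at most $\nu(t)^{-1}4^{-k}\binom{2k}k$. The probability that $\eps\Nb\le1$ is therefore $O(\eps^{-1/2}e^{-t})$.
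\end{remark}

The lower bounds involve a classical quantity. Extend $F'''(q)$ to a $\mathbb C$-trilinear form on $\Z$, and set
\begin{gather*}
\zeta_s(w)=\tfrac12(1+\cj)S(s,0)w+\tfrac i2(1+\cj)S(s,0)(iw),\\
\mathcal C_t(w)=\frac16\int_0^tF'''(q_s)\big[\zeta_s(w),\zeta_s(w),\zeta_s(w)\big]\dd s,\qquad\gamma(t)=\sup_{|w|=1}|\mathcal C_t(w)| .
\end{gather*}
Since $\zeta_0(w)=\cj w$, we have $\gamma(t)>0$ for small $t>0$ whenever $F'''(q_0)\ne0$.

\begin{theorem}\label{thm:opt}
Assume {\rm(H)}.
\begin{enumerate}
\item For all $k\ge1$, we have $\norm{B_k(t)\Omega}\ge\sqrt{k!}\,\gamma(t)^k$. If $\gamma(t)>0$, then
\begin{align*}
\norm{R_m(t)\Omega}+\norm{R_{m+1}(t)\Omega}&\ge\exp\Big(-\frac1{2\eps\gamma(t)^2}\Big)&&(m\ge1),\\
\norm{R_m(t)\Omega}&\ge\sqrt\eps\,\gamma(t)-1&&(m\ge2).
\end{align*}
\item In the $\pp$ model, take $0\le g\in C_c^\infty(\R)$ with $g\neq0$, $P(s)=s^4+s^3-bs^2$ with $b$ large, and $\varphi_0=0$. There is $\lambda>0$ such that \eqref{lyap} holds and $\gamma(t)\ge c\,e^{3\lambda t}$ for large $t$, with $c>0$. For each fixed $m\ge1$ and any times $T_\eps\ge0$, as $\eps\to0$,
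\[
\sup_{0\le t\le T_\eps}\norm{R_m(t)\Omega}\longrightarrow0\quad\Longleftrightarrow\quad T_\eps-\frac{|\log\eps|}{6\lambda}\longrightarrow-\infty .
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Outline of the proofs.} As in \cite{AMZ}, we use Hepp's method and differentiate the approximate state pulled back by the true dynamics. In \cite{AZ,AMZ}, the moments of $\Nb$ along $U_2$ are estimated by Gr\"onwall's lemma. The resulting bounds grow doubly exponentially with the order, and this is what forces \eqref{A3}. We use instead that $U_2^*\Nb U_2$ is a quadratic operator. This gives factorial bounds, which match the factor $1/\sqrt{\ell!}$ in \eqref{numb}. The estimate \eqref{expo} applies to states with as many as $c/\eps$ particles, and for this reason it can be iterated up to the Ehrenfest time. Optimal truncation is taken from \cite{HJ1,HJ2}, and iteration over time steps of fixed length is a common device in finite dimension.

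\section{The spatially cutoff \texorpdfstring{$\pp$}{P(phi)2} model}\label{s2}

\subsection{Introduction of the model}

Write $P=\sum\beta_jX^j$. The potential of \eqref{ppF} satisfies
\[
\|V^{(j)}\|^2=j!\,\beta_j^2\iint g(x)g(x')\,\mathcal G(x-x')^j\dd x\dd x'.
\]
This is finite because $g\in L^1\cap L^2$ and $\mathcal G\in L^r$ for $1\le r<\infty$. With $u=\omega^{-1/2}(\varphi+\bar\varphi)$ and $\Box=\partial_t^2-\partial_x^2$, equation \eqref{cl} becomes
\begin{equation}\label{KG}
\Box u+m_0^2u+2gP'(u)=0,\qquad \varphi=\tfrac12\big(\omega^{1/2}u+i\omega^{-1/2}\partial_tu\big).
\end{equation}
Thus $\varphi\in L^2$ means $(u,\partial_tu)\in H^{1/2}\times H^{-1/2}$, which is half a derivative below the energy space $H^1\times L^2$. Solutions of finite energy are global, by conservation of energy.

\subsection{The classical field equation}

\begin{prop}\label{prop:apriori}
Let $0\le g\in L^1\cap L^2$ and $T,R>0$. There is $C_{T,R}$ such that every finite energy solution of \eqref{KG} with $|\varphi_0|\le R$ satisfies $\sup_{|t|\le T}|\varphi_t|\le C_{T,R}$.
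\end{prop}

\begin{cor}\label{cor:global}
For every $\varphi_0\in L^2$ with $|\varphi_0|\le R$, the solution of \eqref{cl} is global and satisfies the same bound.
\end{cor}

\begin{proof}
Approximate $\varphi_0$ by finite energy data of norm at most $R$. On $[-T,T]$ the corresponding solutions stay in a fixed ball, where $\nabla F$ is Lipschitz. By Gr\"onwall's lemma they converge in $C([-T,T];L^2)$, and the limit is a mild solution.
\end{proof}

To prove the proposition we split the data into high and low frequencies, following J.~Bourgain \cite{Bo}. We combine this with the energy flux through null lines, a classical tool in one dimension (see for instance \cite{LT}). Since $g$ is rough, we localize the non-linearity in \emph{time} frequency. In the rest of this section, $\lesssim$ hides constants which depend only on $T,R,P,g,m_0$.

\subsubsection{Function spaces}

For a function $h(t,x)$, let $h^\pm(a)=\int|h(t,a\pm t)|\dd t$, and define
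\begin{gather*}
\|h\|_{N_r}=\max_\pm\|h^\pm\|_{L^r(\R)},\qquad [h]=\|h\|_{N_\infty}+\|h\|_{L^\infty_tL^1_x},\\
\|h\|_{X_r}=\inf\big\{\|\alpha\|_{L^r}+\|\beta\|_{L^r}:\ |h(t,x)|\le\alpha(x-t)+\beta(x+t)\big\}.
\end{gather*}
Note that $N_1=L^1(\R^2)$. Convolution in $t$ with an $L^1$ kernel is bounded for each of these norms. For functions $\vartheta,K$ of $t$ alone, and with $*$ denoting convolution in $t$, we have
\begin{gather}
\|hk\|_{N_r}\le\|h\|_{N_\infty}\|k\|_{X_r},\qquad\|hk\|_{L^1}\le\|h\|_{N_2}\|k\|_{X_2},\label{i1}\\
\|h\|_{N_2}\le\|h\|_{L^1_tL^2_x},\qquad\|\vartheta h\|_{N_2}\le\|\vartheta\|_1^{1/2}\|\vartheta\|_\infty^{1/2}[h],\label{i2}\\
\|K*k\|_{L^\infty}\le\|K\|_2\|k\|_{X_2},\qquad\|K*h\|_{N_\infty}\le\|K\|_2\|h\|_{N_2}.\label{i3}
\end{gather}
For the first inequality, the maps $\alpha\mapsto\int|h(t,a\pm t)|\,\alpha(a\pm t-t)\dd t$ have norm at most $\|h\|_{N_\infty}$ on $L^1$ and on $L^\infty$, hence on $L^r$. The same holds for $\beta$. The other inequalities follow from those of H\"older and Minkowski.

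Fix a real Schwartz function $\varpi$ whose Fourier transform equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $\Pi_\mu$ be convolution in $t$ with $\mu\varpi(\mu t)$, and let $Q_\mu=1-\Pi_\mu$. The kernel $K_\mu(t)=\one_{t>0}-\int_{-\infty}^{\mu t}\varpi$ satisfies
\begin{equation}\label{Kmu}
Q_\mu f=\partial_t(K_\mu*f)=K_\mu*Q_{\mu/2}\partial_tf,\qquad\|K_\mu\|_1\lesssim\mu^{-1},\qquad\|K_\mu\|_2\lesssim\mu^{-1/2}.
\end{equation}
In particular, $\|Q_\mu\vartheta\|_1+\|Q_\mu\vartheta\|_\infty\lesssim\mu^{-1}$ for each fixed $\vartheta\in C_c^\infty(\R)$.

\subsubsection{The main estimate}

After adding a constant to $P$, we may assume $P(s)\gtrsim1+s^{2d}$. Put $p(x,s)=\frac12m_0^2s^2+2g(x)P(s)$ and $p'=\partial_sp$. Choose an even $\theta\in C_c^\infty(\R;[0,1])$, non-increasing in $|t|$ and equal to $1$ on $[-T,T]$. Let $\chi=\theta^{2d}$. From now on, $u$ is the solution of
\[
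\Box u+\chi(t)\,p'(x,u)=0
\]
with the given data in $H^1\times L^2$. It is global, because the non-linearity is locally Lipschitz from $H^1$ to $L^2$ and the energy is non-increasing in $|t|$. It solves \eqref{KG} on $[-T,T]$.

For $M\ge1$, let $v=v_+(x-t)+v_-(x+t)$ be the solution of $\Box v=0$ whose data are those of $u$ restricted to the frequencies $|\xi|\ge M$. Let $w=u-v$. Since $|\varphi_0|\le R$, the inequalities of Sobolev and Bernstein give
\begin{equation}\label{data}
\begin{gathered}
\|v_\pm\|_{H^{1/2}}+\|w(0)\|_{H^{1/2}}\lesssim1,\qquad\|v_\pm\|_{L^r}\lesssim_rM^{-1/r}\quad(2\le r<\infty),\\
\|\nabla_{t,x}w(0)\|_{L^2}^2+\|\nabla_{t,x}w(0)\|_{L^\infty}\lesssim M .
\end{gathered}
\end{equation}
We measure the energy and the null flux of $w$ by
\[
Y(M)=\sup_t\|\nabla_{t,x}w(t)\|_{L^2}^2+[\chi\,p(w)] .
\]

\begin{lemma}\label{lem:Y}
If $Y(M)\lesssim M^{1+1/(2d)}$, then $Y(M)\lesssim M$.
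\end{lemma}

\begin{proof}
Put $E=M^{1+1/(2d)}$, $\Lambda=M^{1-1/(2d)}$ and $y=\theta w$. Then
\[
E^{1-1/d}\le\Lambda,\qquad E^{1/2}\le E^{1-1/(2d)}\le M,\qquad\Lambda M^{-1/2}E^{1/2}\le M .
\]
For $t\in\operatorname{supp}\theta$ we have $\|w(t)\|_{H^1}\lesssim E^{1/2}$. We also have $[g]\lesssim1$ and $[gy^{2d}]\lesssim E$. Since $g$ does not depend on $t$, Jensen's inequality gives $[g(\Pi_\mu y)^{2d}]\lesssim E$ as well. Hence, if each $f_j$ is $y$ or $\Pi_\mu y$, H\"older's inequality yields
\begin{equation}\label{prod}
[gf_1\cdots f_i]\lesssim\Lambda\quad(0\le i\le2d-2),\qquad[gf_1\cdots f_{2d-1}]\lesssim M .
\end{equation}

\emph{Step 1: the source term.} We have $\Box w=-\chi p'(w)-r$, where
\[
r=m_0^2\chi v+r_1+r_2,\qquad r_1=2\chi gP''(w)v,\qquad r_2=\sum_{j\ge2}\frac2{j!}\chi gP^{(j+1)}(w)v^j .
\]
By \eqref{prod}, $[\chi gP^{(j+1)}(w)]\lesssim\Lambda$ for $j\ge1$, and $\|\chi p'(w)\|_{N_\infty}\lesssim M$. By \eqref{data}, $\|v^j\|_{X_2}\lesssim M^{-1/2}$ for $j\ge1$, and $\|v^j\|_{X_1}\lesssim M^{-1}$ for $j\ge2$. So \eqref{i1} and \eqref{i2} give
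\[
\|r\|_{N_2}+\|r_2\|_{N_2}\lesssim\Lambda M^{-1/2}\le M^{1/2},\qquad\|r_2\|_{L^1}\lesssim\Lambda/M .
\]
D'Alembert's formula expresses $\partial_tw$ through the data and the integrals of $\Box w$ along the two null lines through $(t,x)$. Therefore
\begin{equation}\label{wt}
\partial_tw=O_{L^\infty}(M)+O_{X_2}(M^{1/2}).
\end{equation}
The same decomposition holds for $\partial_ty=\theta\partial_tw+\theta'w$. Using \eqref{i1} and \eqref{i3}, we deduce
\begin{equation}\label{easy}
\|r_2\partial_tw\|_{L^1}+\|\chi v\,\partial_tw\|_{L^1}\lesssim M,\qquad\|\Pi_\mu\partial_ty\|_{L^\infty}\lesssim M\quad(\mu\le M).
\end{equation}

\emph{Step 2: high time frequencies.} Let $Z(\mu)=\|Q_\mu\partial_ty\|_{X_2}$. By \eqref{Kmu}, $\|Q_\mu y\|_{X_2}\lesssim Z(\mu/2)/\mu$. We claim that, for any fixed $c>0$,
\begin{equation}\label{Zb}
Z(\mu)\lesssim_cE^{1/2}\qquad(\mu\ge cM).
\end{equation}
Since $y$ has compact support in $t$, we may start d'Alembert's formula at $t=-\infty$. It then commutes with $Q_\mu$, so $Z(\mu)\le\|Q_\mu\Box y\|_{N_2}$. Moreover
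\[
\Box y=\theta\Box w+2\theta'\partial_tw+\theta''w=-2\theta\chi gP'(w)+O_{N_2}(E^{1/2}).
\]
The main term is a linear combination of functions $h=g\vartheta y^i$, with $i\le2d-1$ and $\vartheta\in C_c^\infty(\R)$. By \eqref{i2} and \eqref{prod}, $\|h\|_{N_2}\lesssim M$. Hence $Z(\mu)\lesssim M$ for all $\mu$.

The function $g(\Pi_\mu\vartheta)(\Pi_\mu y)^i$ has time frequencies in $[-4d\mu,4d\mu]$, so $Q_{4d\mu}$ annihilates it. It differs from $h$ by
\[
g\vartheta\big(y^i-(\Pi_\mu y)^i\big)+g(Q_\mu\vartheta)(\Pi_\mu y)^i ,
\]
and the $N_2$ norm of this difference is $\lesssim\Lambda\|Q_\mu y\|_{X_2}+M/\mu$. For $\mu\gtrsim M$ we obtain
\[
Z(4d\mu)\lesssim E^{1/2}+M^{-1/(2d)}Z(\mu/2).
\]
Iterating this $d$ times and then using $Z\lesssim M$ proves \eqref{Zb}.

\emph{Step 3: the term linear in $v$.} Let $\mathcal D$ be a strip $\{0<t<t_1\}$, or its intersection with a half-plane $\{\pm(x-a)>t\}$. We claim that
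\begin{equation}\label{lin}
\Big|\iint_{\mathcal D}r_1\,\partial_tw\Big|\lesssim M .
\end{equation}
Since $\theta\partial_tw=\partial_ty-\theta'w$, the function $\chi P''(w)\partial_tw$ is a linear combination of terms $\vartheta y^{i+1}$ and $\vartheta y^i\partial_ty$, with $0\le i\le2d-2$ and $\vartheta\in C_c^\infty(\R)$. A term of the first kind contributes at most $\|g\vartheta y^{i+1}\|_{N_2}\|v\|_{X_2}\lesssim M^{1/2}$.

For a term of the second kind, take $\mu=M/(8d)$ and set
\[
h=g\vartheta y^i\partial_ty,\qquad h_\mu=g(\Pi_\mu\vartheta)(\Pi_\mu y)^i\,\Pi_\mu\partial_ty .
\]
Then
\[
h-h_\mu=g\vartheta y^iQ_\mu\partial_ty+g\vartheta\big(y^i-(\Pi_\mu y)^i\big)\Pi_\mu\partial_ty+g(Q_\mu\vartheta)(\Pi_\mu y)^i\,\Pi_\mu\partial_ty .
\]
By \eqref{prod}, \eqref{easy} and \eqref{Zb},
\[
\|h-h_\mu\|_{N_2}\lesssim\Lambda Z(\mu)+\Lambda M\|Q_\mu y\|_{X_2}+\Lambda M/\mu\lesssim\Lambda E^{1/2}.
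\]
Hence $\|v(h-h_\mu)\|_{L^1}\lesssim\Lambda M^{-1/2}E^{1/2}\le M$.

It remains to integrate $k=vh_\mu$. For each $x$, the time frequencies of $v$ satisfy $|\tau|\ge M$, and those of $h_\mu$ satisfy $|\tau|\le M/2$. Thus $k=Q_{M/4}k=\partial_t\tilde k$, where $\tilde k=K_{M/4}*k$. We have $|k|\lesssim Mg|\Pi_\mu y|^i|v|$ and $\int gv^{2d}\dd x\lesssim1$, so that
\[
\|k\|_{N_2}\lesssim\Lambda M^{1/2},\qquad\|k\|_{L^\infty_tL^1_x}\lesssim\Lambda M .
\]
By \eqref{i3} and \eqref{Kmu}, $[\tilde k]\lesssim\Lambda$. The boundary of $\mathcal D$ lies in two horizontal lines and at most one null line. Integrating first in $t$, we get $|\iint_{\mathcal D}k|\lesssim[\tilde k]\lesssim M$. This proves \eqref{lin}.

\emph{Step 4: energy and flux.} The density $\mathfrak e=\frac12|\nabla_{t,x}w|^2+\chi p(w)$ satisfies
\[
\partial_t\mathfrak e-\partial_x(\partial_tw\,\partial_xw)=\chi'p(w)-r\,\partial_tw\le-r\,\partial_tw\qquad(t>0).
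\]
Integrate this over $\mathcal D$; this is justified by mollification, since $w$ has finite energy and $\Box w\in L^1_tL^2_x$. The flux through the line $x=a\pm t$ is $\frac12(\partial_tw\pm\partial_xw)^2+\chi p(w)$. Hence both $\int\mathfrak e(t_1,x)\dd x$ and $\int_0^{t_1}(\chi p(w))(t,a\pm t)\dd t$ are bounded by
\[
\int\mathfrak e(0,x)\dd x+\sup_{\mathcal D}\Big|\iint_{\mathcal D}r\,\partial_tw\Big| .
\]
This is $\lesssim M$ by \eqref{data}, \eqref{easy} and \eqref{lin}. Negative times are symmetric.
\end{proof}

\subsubsection{End of the proof of Proposition \ref{prop:apriori}}

Because $u$ has finite energy, $Y(M)$ stays bounded as $M\to\infty$. So there is a least $M\in\{1,2,4,\dots\}$ with $Y(M)\le M^{1+1/(2d)}$.

Suppose that $M\ge2$. The functions $w$ attached to $M$ and to $M/2$ differ by a free wave with frequencies $M/2\le|\xi|\le M$. This wave is $O(1)$ in $L^\infty\cap L^\infty_tL^2_x$, and its energy is $O(M)$. Therefore $Y(M/2)\lesssim Y(M)+M$, and Lemma \ref{lem:Y} applies at $M/2$. By minimality,
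\[
(M/2)^{1+1/(2d)}<Y(M/2)\lesssim M .
\]
In all cases we conclude that $M\lesssim1$, and hence $Y(M)\lesssim1$. On $[-T,T]$, the pair $(w,\partial_tw)$ is then $O(1)$ in $H^1\times L^2$, while $(v,\partial_tv)$ is $O(1)$ in $H^{1/2}\times H^{-1/2}$. \qed

\section{Analytic interactions}\label{s3}

\subsection{Non-polynomial Wick operators}

For $\sigma>0$, let $\mathcal X_\sigma$ be the space of vectors $\chi$ such that
\[
\|\chi\|_\sigma=\sum_{\ell\ge0}\frac{(4\sigma)^{\ell/2}}{\sqrt{\ell!}}\big\|(\Nb+\ell)^{\ell/2}\chi\big\|<\infty .
\]

\begin{lemma}\label{lem:dom}
Assume {\rm(H)}.
\begin{enumerate}
\item If $\chi\in\mathcal X_\eps$, then $V_\eps\chi=\sum_\ell\eps^{\ell/2}\I(V^{(\ell)})\chi$ and $\|V_\eps\chi\|\le\|V\|\,\|\chi\|_\eps$.
\item Let $\W=\W(\varphi/\sqrt\eps)$ and $q=\varphi+\cj\varphi$. If $\chi\in\mathcal X_{2\eps}$ and $\W\chi\in\mathcal X_\eps$, then
\[
V_\eps\W\chi=\W\sum_\ell\eps^{\ell/2}\I(V_\ell(q))\chi .
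\]
\item If $\chi\in\mathcal X_\eps$, then $e^{itH_\eps/\eps}e^{-it\dG(A)}\chi$ is $C^1$ in $t$, with derivative $\frac i\eps e^{itH_\eps/\eps}V_\eps e^{-it\dG(A)}\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The series converges in $L^2$ by \eqref{numb}. A subsequence of $\sum_{\ell\le j}\eps^{\ell/2}V^{(\ell)}$ converges almost everywhere to $\Gamma(\sqrt\eps)V$, which identifies the sum.

2. For $V\in\Fin$ this is Taylor's formula, since $\W^*\Phi(h)\W=\Phi(h)+\scal hq/\sqrt\eps$ for $h\in\Z_0$. Both sides are continuous in $V\in\Fock$, by the first statement, \eqref{numb} and \eqref{Vl}.

3. The operators $e^{-it\dG(A)}$ form a strongly continuous group of isometries of $\mathcal X_\eps$. By (H), the formula holds on the invariant subspace $\mathcal X_\eps\cap\Fin\cap D(\dG(A))$. This subspace is dense in $\mathcal X_\eps$, as one sees by spectral truncation in $\Nb$ and $\dG(A)$. By the first statement, the integrated form of the formula extends to all of $\mathcal X_\eps$.
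\end{proof}

\subsection{The classical field equation}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Let $A_n=\min(A,n)$ with $n\ge m_0$, and let $\varphi^n$ solve \eqref{cl} with $A_n$ in place of $A$. This solution is $C^1$, so it conserves $\scal z{A_nz}+F_V(z)$. It follows that
\[
\tfrac{m_0}2|\varphi_t^n|^2\le|A^{1/2}\varphi_0|^2+F_V(\varphi_0)-\inf_z\big(F_V(z)+\tfrac{m_0}2|z|^2\big).
\]
So $\varphi^n$ is global and bounded uniformly in $n$. Now $e^{-itA_n}\to e^{-itA}$ uniformly for $t$ and vectors in compact sets. By Gr\"onwall's lemma, $\varphi^n\to\varphi$ on compact subintervals of the lifespan of $\varphi$. Hence $\varphi$ obeys the same bound, and it is global.

For the last statement, let $\mathbb E_q$ be the expectation with density $e^{\Phi(q)-|q|^2/2}$. Then $\mathbb E_qV=F(q)$ and $\mathbb E_q\Phi(q)=|q|^2$. Jensen's inequality gives
\[
\mathbb E\,e^{-sV}=\mathbb E_q\,e^{-sV-\Phi(q)+|q|^2/2}\ge e^{-sF(q)-|q|^2/2}.
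\]
Thus $F_V(z)\ge-\frac2s|z|^2-\frac1s\log\mathbb E\,e^{-sV}$, and we take $s=4/m_0$.
\end{proof}

\subsection{The quadratic dynamics}

Let $z_t=S(t,s)z$ and $\tilde z_t=e^{itA}z_t$. The canonical commutation relations give
\[
[\I(V_2(q)),X(z)]=\Phi\big(F''(q)(z+\cj z)\big).
\]
Therefore $\widetilde U_2(t,s)^*X(\tilde z_t)\widetilde U_2(t,s)$ has zero derivative, as a form on $\bigcap_kD(\Nb^k)$. Consequently
\begin{equation}\label{impl}
U_2(t,s)X(z)U_2(t,s)^*=X\big(S(t,s)z\big),
\end{equation}
and $S(t,s)$ is symplectic. Write $S(t,s)^{-1}=\alpha+\beta$, with $\alpha$ linear and $\beta$ antilinear. Then \eqref{impl} gives
\begin{equation}\label{bog}
U_2(t,s)^*a(z)U_2(t,s)=a(\alpha z)-a^*(\beta z),\qquad\nu(t,s)^2=1+\sum_i|\beta e_i|^2 ,
\end{equation}
for any orthonormal basis $(e_i)$ of $\Z$.

\begin{lemma}\label{lem:nu}
We have $\nu(t,s)\le1+6\int_s^t\rho(r)\|S(r,s)\|\dd r$.
\end{lemma}

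\begin{proof}
Regard $\Z$ as a real Hilbert space. By Duhamel's formula and \eqref{Vl}, the operator $S(t,s)-e^{-i(t-s)A}$ has Hilbert--Schmidt norm at most $6\int_s^t\rho(r)\|S(r,s)\|\dd r$. Since $S^{-1}=-iS^{\mathsf T}i$ for a symplectic map, the same bound holds for $S(t,s)^{-1}-e^{i(t-s)A}$. It then holds for the antilinear part of this operator, which is $\beta$.
\end{proof}

\subsection{Bounds on the coefficients}

Combining \eqref{numb}, \eqref{Vl} and Lemma \ref{lem:app} with $w=0$, we get
\begin{equation}\label{Gb}
\norm{G_\ell(s)\chi}\le\rho(s)\,\big(10\,\nu(s)\big)^\ell\,\frac{(n+\ell)^{\ell/2}}{\sqrt{\ell!}}\,\|\chi\|\qquad(\chi\in\Fn_n).
\end{equation}
The operator $G_\ell(s)$ changes the number of particles by at most $\ell$. Indeed, when $V_\ell=h^{\otimes\ell}$ it is a polynomial of degree $\ell$ in a field operator, by \eqref{bog}; the general case follows by linearity and density. It is also strongly continuous in $s$ on $\Fn_n$. So $B_k(t)$ changes the number of particles by at most $3k$, and it is strongly $C^1$ on $\Fn_n$.

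\begin{lemma}\label{lem:B}
There is a universal constant $C_1$ such that, for $k\ge1$ and $\psi\in\Fn_n$,
\[
\norm{B_k(t)\psi}\le\big(C_1\kappa(t)\big)^k\,\frac{(n+k)^{3k/2}}{k^k}\,\|\psi\| .
\]
\end{lemma}

\begin{proof}
Iterating \eqref{Bk} gives
\begin{equation}\label{dyson}
B_k(t)=\sum_{r=1}^k(-i)^r\sum_{\substack{k_1+\dots+k_r=k\\k_i\ge1}}\ \int_{0<s_1<\dots<s_r<t}G_{k_r+2}(s_r)\cdots G_{k_1+2}(s_1)\dd s .
\end{equation}
In each product the number of particles never exceeds $L=3(n+k)$. By \eqref{Gb}, each integral has norm at most $(10\nu_*)^kL^{k/2}(100L\Xi)^r/r!$ on $\Fn_n$. We have $L^r/r!\le L^k/k!$ because $L\ge k$, and there are $\binom{k-1}{r-1}$ choices of $(k_i)$. The sum is therefore at most $(10\nu_*)^k(1+100\,\Xi)^kL^{3k/2}/k!$. We conclude with $k!\ge(k/e)^k$.
\end{proof}

Suppose that an operator $\mathcal T$ changes the number of particles by at most $b$ and has norm at most $c(n)$ on the $n$-particle sector. The Cauchy--Schwarz inequality in each sector gives
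\begin{equation}\label{band}
\|\mathcal T\psi\|\le\sqrt{2b+1}\,\|c(\Nb)\psi\| .
\end{equation}

\begin{lemma}\label{lem:terms}
There is a universal constant $C_2\ge16$ with the following property. Fix $t$ and $m$, and set
\[
\mathsf x=C_2\kappa(t)\sqrt{\eps(\Nb+m)},\qquad\mathsf y=(\Nb+m)/m .
\]
Then, for $0\le j<m\le k$ and $\psi\in\Fin$,
\[
\eps^{j/2}\norm{B_j(t)\psi}\le e^m\|\mathsf x^j\mathsf y^m\psi\|,\qquad\eps^{k/2}\int_0^t\norm{G_{k+2-j}(s)B_j(s)\psi}\dd s\le\|\mathsf x^k\mathsf y^m\psi\| .
\]
\end{lemma}

\begin{proof}
Let $p=n+m$, and evaluate $\kappa$, $\nu_*$ and $\Xi$ at time $t$. Since $(m/j)^j\le e^m$, Lemma \ref{lem:B} shows that for $s\le t$ the norm of $B_j(s)$ on $\Fn_n$ is at most $e^m(C_1\kappa\sqrt p)^j(p/m)^j$. The first bound follows from \eqref{band}.

Let $\ell=k+2-j\ge3$. Then
\[
(n+3j+\ell)^{\ell/2}/\sqrt{\ell!}\le\big(e(3p/\ell+1)\big)^{\ell/2}\le(2ep)^{\ell/2}.
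\]
We also have $p\,(p/m)^j\le m(p/m)^m$, since $j+1\le m$. By \eqref{Gb}, the norm of $G_\ell(s)B_j(s)$ on $\Fn_n$ is thus at most
\[
\rho(s)\nu(s)^2\;(200e)^{\ell/2}\,me^m\,C_1^j\;\nu_*^{k-j}\kappa^j\,p^{k/2}\,(p/m)^m .
\]
We apply \eqref{band} with $b=\ell+3j\le3k$, and integrate in $s$. Since $k-j\ge1$, we have $\Xi\,\nu_*^{k-j}\le\kappa^{k-j}$. Since $m\le k$ and $\ell\le3k$, the numerical factors are bounded by $C_2^k$.
\end{proof}

\subsection{Complete asymptotic expansion}

\subsubsection{Differentiation of the approximate state}

Suppose first that $\psi\in\Fin$ and $\eps\,\nu_*(t)^2\le10^{-3}$. For $0\le s\le t$, set
\[
\xi(s)=\sum_{k<m}\eps^{k/2}B_k(s)\psi,\qquad\eta(s)=e^{i\delta(s)/\eps}\,\W(\varphi_s/\sqrt\eps)\,U_2(s,0)\xi(s),\qquad\Theta(s)=e^{isH_\eps/\eps}\eta(s).
\]
Then $\|R_m(t)\psi\|=\|\Theta(t)-\Theta(0)\|$. The vectors $\xi(s)$ lie in a fixed space $\Fn_n$. By Lemma \ref{lem:app} and the root test, $U_2(s,0)\xi(s)$ and $\eta(s)$ belong to $\mathcal X_{2\eps}$, because $88e\,\eps\,\nu_*^2<1$. The series involved converge uniformly in $s$.

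The curve $\tilde\varphi_s=e^{isA}\varphi_s$ is $C^1$, with $i\partial_s\tilde\varphi_s=e^{isA}V_1(q_s)$. So the vector
\[
\tilde\eta(s)=e^{is\dG(A)}\eta(s)=e^{i\delta(s)/\eps}\,\W(\tilde\varphi_s/\sqrt\eps)\,\widetilde U_2(s,0)\xi(s)
\]
is differentiable in $\Fock$. By \eqref{dW} and the definition of $\delta$,
\[
i\eps\,e^{-is\dG(A)}\partial_s\tilde\eta=e^{i\delta/\eps}\,\W(\varphi_s/\sqrt\eps)\Big(\sum_{\ell=0}^2\eps^{\ell/2}\I(V_\ell(q_s))U_2\xi+i\eps U_2\dot\xi\Big).
\]
We now differentiate $\Theta(s)=e^{isH_\eps/\eps}e^{-is\dG(A)}\tilde\eta(s)$ with the help of Lemma \ref{lem:dom}. The terms with $\ell\le2$ cancel, and we are left with
\[
\|\dot\Theta(s)\|=\Big\|\sum_{\ell\ge3}\eps^{(\ell-2)/2}G_\ell(s)\xi(s)-i\dot\xi(s)\Big\| .
\]
By \eqref{Bk}, the terms of order $\eps^{k/2}$ with $k<m$ cancel too. Hence
\begin{equation}\label{duh}
\|R_m(t)\psi\|\le\sum_{j<m}\sum_{k\ge m}\eps^{k/2}\int_0^t\norm{G_{k+2-j}(s)B_j(s)\psi}\dd s .
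\end{equation}

\subsubsection{End of the proof of Theorems \ref{thm:gen} and \ref{thm:pp}}

By density it suffices to consider $\psi\in\Fin$. With the notation of Lemma \ref{lem:terms}, write $\psi=\psi'+\psi''$, where $\psi'=\one(\mathsf x\le1/2)\psi$.

If $\psi'\ne0$, then $\eps\kappa^2\le(2C_2)^{-2}\le10^{-3}$, so \eqref{duh} applies to $\psi'$. Lemma \ref{lem:terms} gives
\[
\|R_m(t)\psi'\|\le m\sum_{k\ge m}2^{m-k}\|\mathsf x^m\mathsf y^m\psi'\|=2m\|\mathsf x^m\mathsf y^m\psi'\| .
\]
For $\psi''$ we use only unitarity and the first bound of Lemma \ref{lem:terms}. Since $2\mathsf x>1$ on this part,
\[
\|R_m(t)\psi''\|\le\|\psi''\|+\sum_{j<m}\eps^{j/2}\|B_j(t)\psi''\|\le(m+1)(2e)^m\|\mathsf x^m\mathsf y^m\psi''\| .
\]
As $\mathsf x^m\mathsf y^m=(C_2\kappa\sqrt\eps/m)^m(\Nb+m)^{3m/2}$, this proves \eqref{main}. For $\psi\in\Fn_m$ the right-hand side of \eqref{main} is at most $(C\kappa\sqrt{8\eps m})^m\|\psi\|$, which gives \eqref{expo}.

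For the $\pp$ model, Corollary \ref{cor:global} bounds $\rho$ on $[-T,T]$ in terms of $T$ and $R$. Gr\"onwall's lemma then bounds $\|S(t,0)\|$, and Lemma \ref{lem:nu} bounds $\nu$, hence $\kappa$. Theorem \ref{thm:pp} follows from Theorem \ref{thm:gen}. \qed

\section{Long times and optimality}\label{s4}

\subsection{Proof of Theorem \ref{thm:long}}

Under \eqref{lyap}, $\rho$ is bounded. Lemma \ref{lem:nu} gives
\[
\nu(t,s)\le C_3e^{\lambda(t-s)},\qquad\kappa(t,s)\le C'e^{3\lambda(t-s)},
\]
with $C_3\ge1$. The first statement follows from \eqref{expo}, with $c=c_0/C'^2$.

For the second statement, choose $T$ so large that $L=\lceil55e^2C_3^2e^{2\lambda T}\rceil\le e^{2\lambda'T}$, and put $c=c_0(C'e^{3\lambda T})^{-2}$. For $j<J$ we have $m_j\le me^{2\lambda't}$. Therefore $\eps\,\kappa(t_{j+1},t_j)^2m_j\le c_0$, and $m_J\le Lme^{2\lambda't}$. The unitary operators
\[
\mathcal U(r,s)=e^{-i(\delta(r)-\delta(s))/\eps}\,\W(\varphi_r/\sqrt\eps)^*\,e^{-i(r-s)H_\eps/\eps}\,\W(\varphi_s/\sqrt\eps)
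\]
satisfy the composition law of a propagator. Let $\xi_j=\sum_{k<m_j}\eps^{k/2}B_k(t_{j+1},t_j)\psi_j$. Since $\psi_j\in\Fn_{m_j}$, we can apply \eqref{expo} with initial time $t_j$:
\[
\|\mathcal U(t_{j+1},t_j)\psi_j-U_2(t_{j+1},t_j)\xi_j\|\le e^{-m_j}\|\psi_j\| .
\]
In particular $\|\xi_j\|\le2\|\psi_j\|$. Moreover $\xi_j\in\Fn_{4m_j}$, so Lemma \ref{lem:app} with $\ell=m_j$ and $w=0$ gives
\[
\|\one(\Nb>Lm_j)\,U_2(t_{j+1},t_j)\xi_j\|\le\Big(\frac{55\,\nu(t_{j+1},t_j)^2}{L}\Big)^{m_j/2}\|\xi_j\|\le2e^{-m_j}\|\psi_j\| .
\]
The errors $\Delta_j=\|\mathcal U(t_j,0)\psi_0-\psi_j\|$ thus satisfy $\Delta_{j+1}\le\Delta_j+3e^{-m_j}(\|\psi_0\|+\Delta_j)$. Since $L\ge400$, we conclude that
\[
\Delta_J\le\Big(\exp\Big(3\sum_{j\ge0}e^{-L^jm}\Big)-1\Big)\|\psi_0\|\le6e^{-m}\|\psi_0\| .\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:opt}}

1. Represent $\chi\in\Fin$ by its Bargmann polynomial $\hat\chi(w)=\sum_j\scal{w^{\otimes j}}{\chi^{(j)}}/\sqrt{j!}$. Then $a^*(z)$ acts as multiplication by $\scal wz$. For $h\in\Z_0$, \eqref{bog} shows that $U_2(s,0)^*\Phi(h)U_2(s,0)=\Phi(h_s)$ for some $h_s\in\Z$. Taking the commutator with $X(w)$ and using \eqref{impl}, we get
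\[
2\Re\scal w{h_s}=\scal h{(1+\cj)S(s,0)w}.
\]
Applying this to $w$ and to $iw$ gives $\scal w{h_s}=\scal h{\zeta_s(w)}$.

If $V_3(q_s)=h^{\otimes3}$, the part of $G_3(s)$ which creates three particles is $a^*(h_s)^3/\sqrt6$. It acts as multiplication by $\frac16F'''(q_s)[\zeta_s(w),\zeta_s(w),\zeta_s(w)]$. By linearity and density, this description holds for every $V_3(q_s)$.

In \eqref{dyson}, only the term $r=k$ can create $3k$ particles, and the multiplication operators above commute. So the $3k$-particle component of $B_k(t)\Omega$ is represented by $(-i\,\mathcal C_t(w))^k/k!$. By the Cauchy--Schwarz inequality, its norm is at least
\begin{equation}\label{top}
\sqrt{(3k)!}\ \gamma(t)^k/k!\ge\sqrt{k!}\,\gamma(t)^k .
\end{equation}
Using $m!\,x^m\ge e^{-1/x}$ for $x>0$, we deduce
\begin{equation}\label{two}
\|R_m(t)\Omega\|+\|R_{m+1}(t)\Omega\|\ge\eps^{m/2}\|B_m(t)\Omega\|\ge\big(m!\,(\eps\gamma^2)^m\big)^{1/2}\ge e^{-1/(2\eps\gamma^2)} .
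\end{equation}
Finally, only $k=m-1$ contributes to the $3(m-1)$-particle component of $\sum_{k<m}\eps^{k/2}B_k(t)\Omega$. By \eqref{top} this sum has norm at least $(\sqrt\eps\,\gamma)^{m-1}$, while the exact state has norm $1$. This gives the last inequality, which is trivial if $\sqrt\eps\,\gamma\le1$.

\medskip
2. Since $P'(0)=0$, we have $\varphi_t=0$. The linearization of \eqref{KG} is $\partial_t^2u+\mathcal Lu=0$, with $\mathcal L=-\partial_x^2+m_0^2-4bg$. For $b$ large, the bottom of the spectrum of $\mathcal L$ is a simple isolated eigenvalue $-\lambda^2<0$, with a positive normalized eigenfunction $u_*$. Since $D(\mathcal L)=H^2$, the spaces $H^{\pm1/2}$ belong to the Sobolev scale of $\mathcal L$. The spectral theorem then gives \eqref{lyap}, and also
\[
\omega^{-1/2}(1+\cj)S(t,0)w=e^{\lambda t}\big(\mathfrak l(w)\,u_*+o(1)\big)\quad\text{in }H^{1/2}\text{ as }t\to\infty .
\]
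Here $\mathfrak l(w)=\frac12\scal{u_*}{u(0)+\partial_tu(0)/\lambda}$, where $u$ is the linearized solution with data $w$. This is a non-zero real linear form. As $F'''(0)[\zeta,\zeta,\zeta]=6\int g\,(\omega^{-1/2}\zeta)^3$, we find
\[
e^{-3\lambda t}\,\mathcal C_t(w)\longrightarrow\frac{\big(\mathfrak l(w)+i\,\mathfrak l(iw)\big)^3}{24\lambda}\int g\,u_*^3 .
\]
The limit is non-zero for some $w$, so $\gamma(t)\ge c\,e^{3\lambda t}$ for large $t$.

Put $\varsigma=\sqrt\eps\,e^{3\lambda t}$. By \eqref{main} and Theorem \ref{thm:long}, $\|R_m(t)\Omega\|\le C_m\varsigma^m$ for every $m$, with $C_m$ independent of $\eps$ and $t$. This proves the implication from right to left. By \eqref{two}, for large $t$ we also have
\[
\|R_m(t)\Omega\|\ge(c\,\varsigma)^m-C_{m+1}\varsigma^{m+1}.
\]
Suppose that $\sqrt\eps\,e^{3\lambda T_\eps}$ stays away from $0$ along a sequence $\eps\to0$. Then we can choose $t=t_\eps\le T_\eps$ so that $\varsigma$ is a small fixed positive number. We have $t_\eps\to\infty$, and the error at time $t_\eps$ is bounded below by a positive constant. \qed

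\appendix
\section{Bogoliubov transformations and number estimates}\label{app}

\begin{lemma}\label{lem:app}
Let $U=U_2(t,s)$ and $\nu=\nu(t,s)$. For all $w\in\Z$, all integers $\ell\ge1$ and all $\chi\in\Fn_n$,
\[
\big\|(\Nb+\ell)^{\ell/2}\,\W(w)U\chi\big\|\le\big(11\nu^2(n+\ell)+5|w|^2\big)^{\ell/2}\|\chi\| .
\]
\end{lemma}

\begin{proof}
We use \eqref{bog}. The commutation relations give $|\alpha z|^2-|\beta z|^2=|z|^2$, so $\|\alpha\|\le\nu$ and $\|\beta\|\le\nu$. Writing $\Nb=\sum a^*(e_i)a(e_i)$, we obtain on $\Fin$
\[
U^*\Nb U=\dG(\alpha\alpha^*)+\dG\Big(\sum_i|\beta e_i\rangle\langle\beta e_i|\Big)+\nu^2-1-\sum_i\big(a^*(\alpha e_i)a^*(\beta e_i)+a(\beta e_i)a(\alpha e_i)\big).
\]
The two one-particle operators have norm at most $\nu^2$. The tensor $\sum_i\alpha e_i\otimes\beta e_i$ has norm at most $\|\alpha\|(\sum_i|\beta e_i|^2)^{1/2}\le\nu^2$. Hence $U^*\Nb U$ maps $\Fn_j$ into $\Fn_{j+2}$, with norm at most $4\nu^2(j+1)$.

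Next, $\W(w)^*\Nb\,\W(w)=\Nb+\Phi(w)+|w|^2$, and $U^*\Phi(w)U=\Phi(\alpha w-\beta w)$. On $\Fn_j$ the last operator has norm at most $4\nu|w|\sqrt{j+1}\le\nu^2(j+1)+4|w|^2$. Therefore
\[
\mathcal M=U^*\W(w)^*(\Nb+\ell)\W(w)U
\]
maps $\Fn_j$ into $\Fn_{j+2}$, with norm at most $5\nu^2(j+1)+5|w|^2+\ell$. For $j\le n+2\ell-2$ this is at most $11\nu^2(n+\ell)+5|w|^2$. The square of the quantity to be estimated equals $\scal\chi{\mathcal M^\ell\chi}$, and the lemma follows by applying this bound $\ell$ times.
\end{proof}

\end{document}
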